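\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\V{\mathcal V}\def\E{\mathcal E}\def\F{\mathcal F}\def\B{\mathcal B}
\def\Hc{\mathcal H}\def\Oc{\mathcal O}\def\Rc{\mathcal R}\def\HH{\mathbf H}
\def\al{\alpha}\def\la{\lambda}\def\bla{{\boldsymbol\lambda}}
\def\pair#1{\langle#1\rangle}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Quantum cohomology and Bethe algebras over the integers]
{Cotangent bundles of flag varieties, twisted Yangians, and Bethe algebras over the integers}
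\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov, Rim\'anyi, Tarasov and Varchenko identified the complex equivariant quantum cohomology of the cotangent bundle of a flag variety of $GL_n$ with a Yangian Bethe algebra and with the algebra of a discrete Wronski map. We prove both identifications for all classical groups and over the integers, with $2$ inverted for the orthogonal groups. For isotropic flags the Bethe algebra is that of a twisted Yangian. For an arbitrary flag variety $G/P$ we identify the torus-equivariant quantum cohomology of $T^*(G/P)$, with no prime inverted, with an analogous algebra of integral matrices. After localization, the identification descends to all parabolic Slodowy varieties.
\end{abstract}

\maketitle

\section{Introduction}

The transfer matrices of an integrable spin chain generate a commutative algebra, the Bethe algebra, and one would like to recognize this algebra in geometry. For the closed $\mathfrak{gl}_N$ XXX chain this was done by Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV}. Building on \cite{MO,MTV}, they showed that three complex algebras coincide: the equivariant quantum cohomology of the cotangent bundle of a partial flag variety of $GL_n$, a Yangian Bethe algebra, and an algebra defined by a discrete Wronskian. In this paper we extend their theorem from $GL_n$ to the other groups, and from complex to integer coefficients.

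Let $G$ be one of $GL_n$, $Sp_{2n}$, $SO_{2n+1}$, $O_{2n}$. Let $\F_\bla$ be a variety of partial flags, isotropic if $G\ne GL_n$. Our main result, Theorem \ref{main}, gives isomorphisms
\[
QH_{G\times\C^*}(T^*\F_\bla)\;\simeq\;\B_\bla\;\simeq\;\Hc_\bla
\]
over the ring $\Z[q_i^{\pm1},(q_i-q_j)^{-1}]$, with $1/2$ adjoined for the orthogonal groups. No equivariant parameter is inverted. Here $\B_\bla$ is a Bethe algebra and $\Hc_\bla$ is given by one Wronskian identity. For isotropic flags the Yangian is replaced by a twisted Yangian, and the closed chain by an open one. The quantum parameters are the eigenvalues of the product of the two boundary involutions. The shift operator in the Wronskian becomes a product of two Demazure--Lusztig reflections.

Over the integers, $\B_\bla$ consists of those rational polynomials in the transfer matrices whose matrix entries are integral. The distinction matters already for $GL_n$. Theorem \ref{bethe} says that in characteristic $p$ the transfer matrices themselves generate the quantum cohomology exactly when $p$ exceeds all the block sizes $\la_i$.

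The proofs go through a fourth algebra $\E$, the commutant of a trigonometric Cherednik algebra, which is defined for every reductive group. In Section \ref{qm} we identify $\E$ with the algebra of quantum multiplication for every $T^*(G/P)$. Theorem \ref{torus} is the torus-equivariant version over $\Z$; it includes the torsion primes. Theorem \ref{slodowy} treats Slodowy varieties, with rational coefficients and after localization. For exceptional groups we do not describe $\E$ by transfer matrices.

Our geometric input is the formula for quantum multiplication by divisors, due to Braverman, Maulik and Okounkov \cite{BMO} for $G/B$ and to Su \cite{Su} for $G/P$. Complex presentations for $T^*(G/B)$ are given in \cite{BMO,LSX}. An action of the Cherednik algebra by shift operators is constructed in \cite{CCCL}. Twisted Yangians are known to act on the cohomology of cotangent bundles of isotropic flag varieties, see \cite{L,SY} and the work of Nakajima discussed in \cite{SY}. Their Schur--Weyl duality is studied in \cite{CGM}. For the spectrum of the open $\mathfrak{gl}_2$ chain see \cite{KMN,N}.

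Several ideas are borrowed. Proposition \ref{levi} is an integral trigonometric version of the reduction to a Levi subgroup in \cite{BE}. Commutants of Verma modules over rational Cherednik algebras, and their relation to ordinary Wronskians, were studied by Bellamy \cite{B1,B2}. The rank one relations of Section \ref{wr} follow the construction of Calogero--Moser matrices in \cite{EG}. The use of simple spectrum in Theorem \ref{qe} comes from \cite{GRTV}.

\section{Spaces $\V$ and $\V^-$}

\subsection{Root data}
Let $G$ be a connected complex reductive group with a maximal torus $T$, roots $\Phi$, positive roots $\Phi^+$ and Weyl group $W$. Let $P$ be a standard parabolic subgroup, and let $\Phi_P$, $W_P$ be the roots and the Weyl group of its Levi subgroup. Denote by $\Lambda$ and $\Lambda^*$ the lattices of cocharacters and characters. Put $\Lambda_P=\Lambda/(\Lambda\cap\Q\Phi_P^\vee)$ and write $q^\mu$ for the monomials in $\Z[\Lambda_P]$. Let $K$ be the domain
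\begin{equation}\label{K}
\Z[\Lambda_P]\bigl[(1-q^{\al^\vee})^{-1},\ \al\in\Phi\setminus\Phi_P\bigr]
\end{equation}
or a localization of it. Let $S=K\otimes\operatorname{Sym}(\Lambda^*)[h]$, with $\Lambda^*$ and $h$ in degree one. The group $W$ acts on $S$ fixing $K[h]$. Set $\partial_\al f=(f-s_\al(f))/\al$ and $h_\al=h$.

We also allow $G=O_{2n}$. By convention it has the root datum of $Sp_{2n}$, but $h_\al=0$ for the roots $\al=\pm2\epsilon_a$, and $1/2\in K$.

Fix a character $\chi$ of $W$ such that $\chi(s_\al)=-1$ whenever $h_\al\ne0$. Thus $\chi=\sgn$, except that for $O_{2n}$ there is a second choice.

\subsection{Cherednik algebra}
Let $\Oc=K[\Lambda]$, with monomials $X^\mu$. Consider the algebra $\mathcal A=(\operatorname{Frac}\Oc\otimes_KS)\rtimes W$, in which we write $p_\eta$ for $\eta\in\Lambda^*\subset S$. The classical Dunkl--Cherednik elements
\begin{equation}\label{dunkl}
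z_\eta=p_\eta+\sum_{\al\in\Phi^+}h_\al\pair{\eta,\al^\vee}\,s_\al\,\frac{X^{\al^\vee}}{1-X^{\al^\vee}}
\end{equation}
commute pairwise \cite{C}, so $f(z)$ is defined for $f\in S$. For $w\in W$ and $\phi\in\operatorname{Frac}\Oc$, formula \eqref{dunkl} gives
\begin{align}
wz_\eta&=z_{w\eta}w-\sum_{\al>0,\ w\al<0}h_\al\pair{\eta,\al^\vee}\,ws_\al,\label{wz}\\
[\phi,z_\eta]&=\sum_{\al>0}h_\al\pair{\eta,\al^\vee}\,s_\al X^{\al^\vee}\,\frac{s_\al(\phi)-\phi}{1-X^{\al^\vee}}.\label{xz}
\end{align}
In particular, for a simple root $\al$, the highest root $\theta$ of a simple factor, and $s=s_\theta X^{\theta^\vee}$,
\begin{equation}\label{simple}
s_\al f(z)=(s_\al f)(z)\,s_\al-h_\al(\partial_\al f)(z),\qquad
sf(z)=(s_\theta f)(z)\,s+h_\theta(\partial_\theta f)(z).
\end{equation}
Let $\HH\subset\mathcal A$ be generated by $\Oc$, $W$ and $S(z)$. These relations and a comparison of leading terms in $p$ show that
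$\HH=S(z)\otimes KW\otimes\Oc=KW\otimes S(z)\otimes\Oc$.

\begin{lem}\label{central}
For $f\in S^W$ the element $f(z)$ is central in $\mathcal A$.
\end{lem}
\begin{proof}
Write $f(z)=\sum_wc_ww$. By \eqref{simple} it commutes with $W$, so $c_1$ is $W$-invariant and hence central. Thus $f(z)-c_1$ commutes with all $z_\eta$. Its leading term in $p$ commutes with all $p_\eta$ and has no component with $w=1$. Therefore it is zero.
\end{proof}

\subsection{Algebra $\E$}
Let $Kv$ be the $\Oc\rtimes W_P$-module with $X^\mu v=q^\mu v$ and $wv=v$. Define
\[
\V=\HH\otimes_{\Oc\rtimes W_P}Kv,\qquad \E=\End_\HH(\V).
\]
Then $\V=S\otimes V$, where $V$ has the basis $wv$, $w\in W/W_P$. Thus $\E$ is an algebra of matrices with entries in $S$. It contains $S^W$ by Lemma \ref{central}.

Define $y_\eta$ by \eqref{dunkl} with $\Phi^+$ replaced by $\Phi_P^+$. Let $\V_P=S(y)v\simeq S$ be the analogue of $\V$ for the Levi subgroup.

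\begin{prop}\label{levi}
There is an isomorphism of graded $\Oc[h]\rtimes W$-modules
\begin{equation}\label{ind}
KW\otimes_{KW_P}\V_P\simeq\V,
\end{equation}
which modulo $h$ sends $w\otimes f(y)v$ to $wf(z)v$. For $f\in S^{W_P}$, multiplication by $f(y)$ on $\V_P$ induces an element $\hat f\in\E$. The map $f\mapsto\hat f$ is an isomorphism of graded $K[h]$-algebras $S^{W_P}\to\E$.
\end{prop}
\begin{proof}
Let $\Oc'$ be the localization of $\Oc$ at the $W_P$-invariant element $\prod_{\al\notin\Phi_P}(1-X^{\al^\vee})$. By \eqref{wz} and \eqref{xz} for $\Phi_P$, the space $\HH_P=S(y)\otimes KW_P\otimes\Oc'$ is a subalgebra of $\mathcal A$. The left $\HH$-module
\[
\mathbf M=\HH\Oc'=KW\otimes S(z)\otimes\Oc'
\]
contains $y_\eta$, and $\Oc'y_\eta\subset y_\eta\Oc'+h\,KW_P\Oc'$. Hence $\mathbf M$ is a right $\HH_P$-module. Modulo $h\mathbf M$, the element $y_\eta$ multiplies the middle factor by $z_\eta$. Induction on the degree gives $\mathbf M=KW\otimes_{KW_P}\HH_P$. The action of $\Oc$ on $Kv$ extends to $\Oc'$, so
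\[
\V=\mathbf M\otimes_{\Oc'\rtimes W_P}Kv=\mathbf M\otimes_{\HH_P}\V_P.
\]
This proves \eqref{ind}. For $f\in S^{W_P}$ the element $f(y)$ is central in $\HH_P$ by Lemma \ref{central}. So we obtain an injective homomorphism $S^{W_P}\to\E$.

On $w\otimes\V_P$ the operator $X^\mu-q^{w^{-1}\mu}$ preserves degrees and vanishes modulo $h$, so it is locally nilpotent. The characters $\mu\mapsto q^{w^{-1}\mu}$, $w\in W/W_P$, are distinct. Hence any $b\in\E$ sends $v$ to a $W_P$-invariant vector $1\otimes f(y)v$. For a simple root $\beta\in\Phi_P$, the element $s_\beta-1$ acts on $\V_P$ as $-(\beta+h_\beta)\partial_\beta$. Thus $f\in S^{W_P}$ and $b=\hat f$.
\end{proof}

\subsection{Skew-invariants}
Let $\V^-\subset\V$ be the subspace on which $W$ acts by $\chi$. For a standard parabolic subgroup $W_J\subset W_P$, let $D_J$ be the product of $\beta+h_\beta$ over the positive roots $\beta$ of $W_J$ with $\chi(s_\beta)=-1$.

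\begin{lem}\label{skew}
The subspace of $\V_P\simeq S$ on which $W_J$ acts by $\chi$ is $D_JS^{W_J}$.
\end{lem}
\begin{proof}
By \eqref{simple}, $f$ lies in this subspace if and only if the rational function $f/D_J$ is $W_J$-invariant. Such a function has no pole on $\beta+h=0$, since it has none on $-\beta+h=0$. It cannot have a simple pole on a mirror $\beta=0$ either. So it is a polynomial. Its coefficients lie in $K$ because, up to a unit, each factor of $D_J$ is monic in one of the variables.
\end{proof}

\begin{cor}\label{nu}
The map
\[
\nu:S^{W_P}\to\V^-,\qquad \nu(f)=\sum_{w\in W/W_P}\chi(w)\,w\,f(z)D_P(z)\,v,
\]
is an isomorphism of $S^W$-modules. The $\E$-module $\V^-$ is freely generated by $\omega=\nu(1)$.
\end{cor}
\begin{proof}
We have $\V=KW\otimes_{KW_P}S(z)v$, and $W_P$ acts on $S(z)v$ by the same formulae as on $\V_P$. So Lemma \ref{skew} gives the first claim. Applied to \eqref{ind}, it shows that $\V^-$ is freely generated over $\E$ by a vector of degree $\deg D_P$ congruent to $\omega$ modulo $h$. This vector equals $\omega$, since $\V^-$ has no elements of smaller degree.
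\end{proof}

Let $w\mapsto\tilde w$ be the action of $W$ on $S$ in which a simple reflection acts by $\tilde s_\beta=s_\beta+h_\beta\partial_\beta$. Let $\check D$ be obtained from $D_P$ by $h\mapsto-h$.

\begin{lem}\label{ham}
For a $W_P$-invariant $\eta\in\Lambda^*$ and $f\in S^{W_P}$, we have
\begin{equation}\label{hamf}
\nu^{-1}\hat\eta\,\nu(f)=\eta f+\sum_{\al\in\Phi^+\setminus\Phi_P}h_\al\pair{\eta,\al^\vee}\,
\frac{q^{\al^\vee}}{1-q^{\al^\vee}}\,\frac{\tilde s_\al(f\check D)}{\check D}.
\end{equation}
\end{lem}
\begin{proof}
We may tensor with $\Q$. Let $\mathbb H=KW\otimes S(z)$. Let $e_\chi$ and $e_P$ be the idempotents of $\chi$ and of the trivial character of $W_P$. Then $\V=\mathbb He_P$, and $\hat\eta$ is the right multiplication by
\[
z_\eta-\sum_{\al\in\Phi^+\setminus\Phi_P}h_\al\pair{\eta,\al^\vee}\frac{q^{\al^\vee}}{1-q^{\al^\vee}}\,s_\al,
\]
an element commuting with $W_P$. Identify $e_\chi\mathbb H=e_\chi S(z)$ with $S$. By \eqref{simple}, right multiplication by $w$ becomes $\chi(w)\tilde w^{-1}$. By Lemma \ref{skew} with $-h$ in place of $h$, the subspace $\V^-=e_\chi\mathbb He_P$ becomes $\check DS^{W_P}$. For degree reasons $\omega$ corresponds to a nonzero constant multiple of $\check D$. Since $f(z)$ commutes with $W_P$, the vector $\nu(f)$ corresponds to the same multiple of $f\check D$. The formula follows.
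\end{proof}

\section{Bethe algebras}

\subsection{Classical groups}\label{classical}
For $G=GL_n$, let $\F_\bla$ be the variety of flags $0=F_0\subset\dots\subset F_N=\C^n$ with $\dim F_i/F_{i-1}=\la_i>0$, and put $I=\{1,\dots,N\}$.

For $G=Sp_{2n}$, $SO_{2n+1}$, $O_{2n}$, let $\F_\bla$ be the variety of isotropic flags $0=F_0\subset\dots\subset F_k$ with $\dim F_i/F_{i-1}=\la_i>0$, and put $\la_0=n-\dim F_k$. Let $I=\{\pm1,\dots,\pm k\}$, with $0$ adjoined if $\la_0>0$, and $N=|I|$.

Split $\{1,\dots,n\}$ into consecutive intervals $J_1,J_2,\dots$ of lengths $\la_1,\la_2,\dots$, followed by $J_0$ of length $\la_0$ if $0\in I$. Write $z_a,y_a,X_a$ for $z_{\epsilon_a},y_{\epsilon_a},X^{\epsilon_a}$. Put $q_i=q^{\epsilon_a}$ for $a\in J_i$, and $q_{-i}=q_i^{-1}$; in particular $q_0=1$. For the classical groups we take
\begin{equation}\label{Kcl}
K=\Z[q_i^{\pm1},\ (q_i-q_j)^{-1};\ i,j\in I,\ i\ne j],
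\end{equation}
with $1/2$ adjoined if $G$ is orthogonal.

Let $v_i$, $i\in I$, be the basis of $K^N$, and let $gv_i=q_iv_i$. If $G\ne GL_n$, define involutions $A$, $\bar A$ by $Av_i=v_{-i}$, $\bar A=Ag$, and denote by $t_a\in W$ the sign changes. The algebra $\Oc\rtimes W$ acts on $(K^N)^{\otimes n}$: the transposition $s_{a,b}$ acts as the flip $\mathsf P^{(a,b)}$, while $X_a$ and $t_a$ act as $g^{(a)}$ and $A^{(a)}$. We identify $V$ with the submodule generated by the tensor product $v$ that has $v_i$ in the positions $J_i$. Then $\V$ is a direct summand of the induced $\HH$-module $S\otimes(K^N)^{\otimes n}$.

Set
\[
R(u)=1+\frac{h\mathsf P}u,\qquad C(u)=A+\frac{\kappa h}{2u},\qquad \bar C(u)=\bar A+\frac{\bar\kappa h}{2u},
\]
where $(\kappa,\bar\kappa)=(1,1),\ (2,0),\ (0,0)$ for $Sp_{2n}$, $SO_{2n+1}$, $O_{2n}$, respectively.

If $G\ne GL_n$, the algebra $\HH$ is generated by $S(z)$ and the elements $s_{a,a+1}$, $t_n$ and $s_0=t_1X_1$. By \eqref{wz} and \eqref{xz},
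\begin{equation}\label{ends}
t_nz_n+z_nt_n=-\kappa h,\qquad s_0z_1+z_1s_0=\bar\kappa h,
\end{equation}
and each of $t_n$, $s_0$ commutes with the remaining $z_a$. Therefore, up to adding scalar rational functions, $s_{a,a+1}$, $t_n$ and $s_0$ act as
\begin{equation}\label{intertw}
R^{(a,a+1)}(z_a-z_{a+1})\,\mathsf P^{(a,a+1)}r_a,\qquad C^{(n)}(z_n)\,r_n,\qquad \bar C^{(1)}(-z_1)\,r_0.
\end{equation}
Here $r_a$ interchanges $z_a$ and $z_{a+1}$, while $r_n$ and $r_0$ change the signs of $z_n$ and $z_1$.

If $G=GL_n$, the generators $t_n,s_0$ are replaced by $\varpi^{\pm1}$, where $\varpi=s_{n-1,n}\cdots s_{1,2}X_1$. It acts as $g^{(1)}$ followed by the simultaneous cyclic permutation of the variables and the tensor factors.

\subsection{Transfer matrices}
Label an auxiliary copy of $K^N$ by $0$, and put $u_j=u-(j-1)h$. For $G=GL_n$ the Yangian acts through
\[
L(u)=R^{(0,1)}(u-z_1)\cdots R^{(0,n)}(u-z_n).
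\]
With subscripts labelling $p$ auxiliary copies, the transfer matrices of \cite{GRTV} are
\[
B_p(u)=\tr_{\wedge^p}\bigl(g^{\otimes p}L_1(u_1)\cdots L_p(u_p)\bigr),\qquad p=1,\dots,N.
\]

For the other groups we use the twisted Yangian, or reflection algebra, of \cite{Sk,MR}. It is generated by the coefficients of a matrix series $Y(u)=A+O(u^{-1})$ subject to
\begin{equation}\label{RE}
R(u-u')Y_1(u)R(u+u')Y_2(u')=Y_2(u')R(u+u')Y_1(u)R(u-u').
\end{equation}
The matrices $C(u)$ and $\bar C(u)$ satisfy \eqref{RE}, and so does
\[
L(u)=R^{(0,1)}(u-z_1)\cdots R^{(0,n)}(u-z_n)\,C^{(0)}(u)\,R^{(0,n)}(u+z_n)\cdots R^{(0,1)}(u+z_1).
\]
For any solution $Y$ of \eqref{RE}, the product
\[
\prod_{j=1}^p\Bigl(Y_j(u_j)\,R_{j,j+1}(u_j+u_{j+1})\cdots R_{j,p}(u_j+u_p)\Bigr),
\]
ordered from left to right, preserves the skew-symmetric tensors $\wedge^p$, see \cite[Section 3.2]{MR}. Denote its restriction by $Y_{[p]}(u)$. For an operator $M$ on $\wedge^{N-p}$, define $M^\dagger$ on $\wedge^p$ by $M^\dagger x\wedge x'=x\wedge Mx'$. The transfer matrices are
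\[
B_p(u)=\tr_{\wedge^p}\bigl(L_{[p]}(u)\,\bar C_{[N-p]}(-u-h)^\dagger\bigr),\qquad p=1,\dots,N.
\]
This is the fusion construction for open chains \cite{Sk,MN}, written with the exterior product in the manner of \cite{NO}.

In all cases write $B_p(u)=B_p(\infty)+h\sum_{s\ge1}B_{p,s}u^{-s}$. The entries of $B_{p,s}$ are homogeneous of degree $s-1$. They lie in $S[1/2]$, and in $S$ if $G=GL_n$.

\begin{prop}\label{commute}
The operators $B_{p,s}$ commute with $\HH$. They restrict to elements of $\E[1/2]$, and of $\E$ if $G=GL_n$.
\end{prop}
\begin{proof}
The entries of $L(u)$ commute with the first operator in \eqref{intertw} by the Yang--Baxter equation. For $GL_n$, commutation of $B_p(u)$ with $\varpi$ follows from $[g\otimes g,R]=0$ and the cyclicity of the trace. For the other groups the entries of $L(u)$ commute with the second operator by \eqref{RE}, and it remains to treat $s_0$.

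Write $L(u)=R^{(0,1)}(u-z_1)Y(u)R^{(0,1)}(u+z_1)$, where $Y$ involves neither $z_1$ nor the first tensor factor. In $L_{[p]}(u)$, use the Yang--Baxter equation to move the factors $R(u_j-z_1)$ to the left and the factors $R(u_j+z_1)$ to the right. On $\wedge^p$ their products equal $1+h\Omega/(u\mp z_1)$, where $\Omega$ is the sum of the flips of the auxiliary copies with the first tensor factor. Thus
\begin{equation}\label{fuse}
(u^2-z_1^2)\,L_{[p]}(u)=(u-z_1+h\Omega)\,Y_{[p]}(u)\,(u+z_1+h\Omega).
\end{equation}
The same identity, with $-z_1$ in place of $z_1$, applies to
\[
\bar Y(u)=R^{(0,1)}(u+z_1)\,\bar C^{(0)}(u)\,R^{(0,1)}(u-z_1).
\]
The generators of $\mathfrak{gl}_N$ satisfy $e_{ij}^\dagger=\delta_{ij}-e_{ij}$, so $\Omega^\dagger=1-\Omega$. Therefore, with $u'=-u-h$,
\[
(u^2-z_1^2)\,B_p(u)=(u'^2-z_1^2)\,\tr_{\wedge^p}\bigl(Y_{[p]}(u)\,\bar Y_{[N-p]}(u')^\dagger\bigr),
\]
where $\dagger$ affects only the auxiliary space. The entries of $\bar Y$ commute with $\bar C^{(1)}(-z_1)r_0$ by \eqref{RE}, and those of $Y$ do so trivially. Hence $B_p(u)$ commutes with $s_0$.

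Finally, by \eqref{xz} the joint generalized eigenvalues of $X_1,\dots,X_n$ on $\V$ differ from those on the complementary summand. So $B_{p,s}$ preserves $\V[1/2]$.
\end{proof}

\subsection{Algebra $\B_\bla$}
Consider the $(\Q\otimes K)[h]$-algebra of operators on $\Q\otimes\V$ generated by the $B_{p,s}$. The \emph{Bethe algebra} $\B_\bla$ is the subalgebra of those operators that preserve $\V$, that is, have entries in $S$.

\begin{thm}\label{bethe}
We have $\B_\bla=\E$. Let $K'$ be a commutative $K$-algebra, containing $1/2$ if $G\ne GL_n$. The elements $B_{p,s}$ generate $K'\otimes_K\E$ over $K'[h]$ if and only if all the numbers $\la_i!$ are invertible in $K'$.
\end{thm}
\begin{proof}
Expand $B_p(u)$ to first order in $h$. Since $A\bar A=g$ is diagonal, we get
\[
\sum_sB_{p,s}u^{-s}\equiv\frac{c_p}u\pm\sum_{i\in I}q_i\,e_{p-1}(q_j;\,j\ne i)\,\Theta_i(u)\pmod h,
\qquad
\Theta_i(u)=\sum_{a=1}^n\Bigl(\frac{e_{i,i}^{(a)}}{u-z_a}+\frac{e_{-i,-i}^{(a)}}{u+z_a}\Bigr).
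\]
Here $c_p$ is a scalar, $e_{p-1}$ is the elementary symmetric function, and the second fraction is absent for $GL_n$. The matrix of coefficients of the $\Theta_i$ has determinant $\pm\prod_iq_i\prod_{i<j}(q_i-q_j)\in K^\times$.

Apply this congruence to $v$ and recall that $\hat fv\equiv f(z)v$. We see that modulo $h$ the $B_{p,s}$ generate the same algebra as the power sums of $\{y_a\}_{a\in J_i}$, $i>0$, and of $\{y_a^2\}_{a\in J_0}$. The algebra $\E/h\E$ is freely generated by the elementary symmetric functions of these sets. The $s$-th power sum equals $\pm se_s$ modulo decomposable elements. So the graded Nakayama lemma gives the second claim. The first claim follows by taking $K'=\Q\otimes K$.
\end{proof}

\section{Bethe algebras and discrete Wronskian}\label{wr}

We keep the notation of Section \ref{classical} and take $\chi=\sgn$.

\subsection{Algebra $\Hc_\bla$}
Define an invertible operator $\tau$ on vector polynomials $F(u)=\sum_{i\in I}F_i(u)v_i$. For $GL_n$ put $\tau F(u)=gF(u+h)$. For the other groups put $\tau=\sigma\bar\sigma$, where $\sigma$ and $\bar\sigma$ are the involutions
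\begin{align*}
\sigma F(u)&=AF(-u-h)+(1-\kappa)\,h\,\frac{F(u)-F(-u-h)}{2u+h},\\
\bar\sigma F(u)&=\bar AF(-u)+\bar\kappa\,h\,\frac{F(u)-F(-u)}{2u}.
\end{align*}
Set $d_i=\la_{|i|}$ for $i\ne0$, and $d_0=2\la_0$. Set $\varepsilon_i=1$ for $i\ge0$, and $\varepsilon_i=-1$ for $i<0$. Call $F$ \emph{bounded} if $F_i(u)=f_i\cdot(\varepsilon_iu)^{d_i}+\text{lower terms}$ for all $i$, and call $f=\sum f_iv_i$ its \emph{top}. The operators $\tau,\sigma,\bar\sigma$ preserve boundedness and act on tops as $g,A,\bar A$.

For $i>0$, let $Q_i(u)$ be a monic polynomial of degree $\la_i$ with indeterminate coefficients. If $0\in I$, let $Q_0(u)$ be an even monic polynomial of degree $2\la_0$ with indeterminate coefficients. Denote the set of all these coefficients by $\Gamma$. If $G\ne GL_n$, put
\begin{equation}\label{Qminus}
Q_{-i}(u)=\begin{cases}
\displaystyle q_i\Bigl(Q_i(-u)-\bar\kappa h\,\frac{Q_i(u)-Q_i(-u)}{2u}\Bigr),&N\text{ odd},\\[10pt]
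\displaystyle -Q_i(-u-h)-(1-\kappa)h\,\frac{Q_i(u)-Q_i(-u-h)}{2u+h},&N\text{ even}.
\end{cases}
\end{equation}
Let $Q=\sum_{i\in I}Q_iv_i$ and $m=\lfloor N/2\rfloor$. The \emph{discrete Wronskian} is
\[
\Wr(u)=\det\bigl(\tau^{-m}Q,\ \tau^{1-m}Q,\ \dots,\ \tau^{N-1-m}Q\bigr).
\]
Its leading coefficient $c$ is a unit of $K$ by the Vandermonde formula. Put $Z(u)=\prod_a(u-z_a)$ for $GL_n$, and $Z(u)=\prod_a(u^2-z_a^2)$ otherwise. Define
\begin{equation}\label{Hla}
\Hc_\bla=S^W[\Gamma]\big/\bigl\langle\,\Wr(u)=c\,Z(u)\,\bigr\rangle.
\end{equation}
For $GL_n$ this is an integral form of the algebra of \cite[Section 6]{GRTV}, up to shifts of the arguments of the $Q_i$.

\begin{thm}\label{wronski}
The $S^W$-algebras $\Hc_\bla$ and $\E$ are isomorphic.
\end{thm}

Theorem \ref{wronski} is proved in Section \ref{wrproof}.

\subsection{Vectors $\xi_i$}
Let $W'\subset W$ be the stabilizer of $\epsilon_1$, and let $U\subset\V$ be the space of $W'$-skew-invariants. It is preserved by $\E$, $z_1$, $X_1$ and $t_1$. Here and below, statements about $t_1$ are omitted for $GL_n$. Define
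\[
\Pi=\sum_{w\in W/W'}\sgn(w)\,w\;:\;U\to\V^-.
\]
Set $Q_i^\circ(u)=\prod_{a\in J_{|i|}}(u-\varepsilon_iy_a)$ for $i\ne0$, and $Q_0^\circ(u)=\prod_{a\in J_0}(u^2-y_a^2)$. By Proposition \ref{levi} we may regard these as elements of $\E[u]$.

\begin{lem}\label{xi}
There are vectors $\xi_i\in U$, $i\in I$, of degree $\deg\omega-d_i+1$ such that:
\begin{enumerate}
\item[(a)] the vectors $z_1^s\xi_i$, $0\le s<d_i$, form an $\E$-basis of $U$, and $Q_i^\circ(z_1)\xi_i\in hU$;
\item[(b)] $X_1\xi_i=q_i\xi_i$ and $t_1\xi_i=\xi_{-i}$;
\item[(c)] $\Pi z_1^s\xi_i=0$ for $s<d_i-1$, and $\Pi z_1^{d_i-1}\xi_i=\varepsilon_i^{d_i}\omega$.
\end{enumerate}
The characteristic polynomial of $z_1$ on the $\E$-module $U$ is $Z(u)$.
\end{lem}
\begin{proof}
Use \eqref{ind}. The double cosets $W'wW_P$ correspond to the $W_P$-orbits of $w^{-1}\epsilon_1$, hence to the elements of $I$. Accordingly $U=\bigoplus_iU_i$. Each $U_i$ is preserved by $\E$ and $X_1$, and $t_1U_i=U_{-i}$.

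Let $i\ge0$ and $j=\min J_i$. The stabilizer $W_i$ of $\epsilon_j$ in $W_P$ is a standard parabolic subgroup. Let $D_i$ be the corresponding product from Lemma \ref{skew}; its degree is $\deg D_P-d_i+1$. By that lemma, $U_i$ consists of the vectors
\[
\sum_{w\in W/W_i,\ w\epsilon_j=\epsilon_1}\sgn(w)\,w\otimes f(y)D_i(y)v,\qquad f\in S^{W_i}.
\]
Let $\xi_i$ correspond to $f=1$, and put $\xi_{-i}=t_1\xi_i$ for $i>0$. Note that $U\cap h\V=hU$. Modulo $h$, the operator $z_1$ multiplies $f$ by $y_j$ and anticommutes with $t_1$. Since $S^{W_i}=S^{W_P}[y_j]/(Q_i^\circ(y_j))$, the graded Nakayama lemma gives (a).

The lowest degree parts of $U_i$ and $\V^-$ are $K\xi_i$ and $K\omega$. This gives the vanishing in (c). It also shows that the remaining identities in (b) and (c) may be checked modulo $h$. Then (b) is clear; for $i=0$ use $t_1w=wt_j$ and $t_j(D_0)=D_0$. For $i\ge0$, the coefficient of $\omega$ in (c) is
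\[
\sum_{w\in W_P/W_i}w\bigl(y_j^{d_i-1}D_i/D_P\bigr)\Big|_{h=0}.
\]
By Lagrange interpolation it equals $1$, except that it equals $2$ when $i=0$ and $G=SO_{2n+1}$. In that case we divide $\xi_0$ by $2$. For $i<0$, (c) follows from $\Pi t_1=-\Pi$.

By (a), the characteristic polynomial of $z_1$ is congruent to $\prod_iQ_i^\circ$ modulo $h$. So it is separable and equals the minimal polynomial. It has the same degree as $Z$, and $Z(z_1)=0$. Hence it equals $Z$.
\end{proof}

Define an $\E$-linear map $\pi:\E[u]\otimes K^N\to U$ by $\pi(u^sv_i)=z_1^s\xi_i$.

\begin{lem}\label{defect}
Let $F$ be bounded with top $f$. Then
\[
X_1\pi(F)-\pi(\tau F)=-h\Bigl(\sum_iq_if_i\Bigr)\omega.
\]
If $G\ne GL_n$, then also $s_0\pi(F)=\pi(\bar\sigma F)$ and $t_1\pi(F)-\pi(\sigma F)=-h\bigl(\sum_if_i\bigr)\omega$.
\end{lem}
\begin{proof}
For $GL_n$ we have $\Pi=1-\sum_{a>1}s_{1,a}$, and \eqref{xz} gives, on $U$,
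\[
X_1z_1=(z_1+h)X_1-h\Pi X_1.
\]
Otherwise $\Pi=1-t_1-\sum_{a>1}(s_{\epsilon_1-\epsilon_a}+s_{\epsilon_1+\epsilon_a})$, and \eqref{ends} and \eqref{wz} give, on $U$,
\[
s_0z_1=-z_1s_0+\bar\kappa h,\qquad t_1z_1=-(z_1+h)t_1+(1-\kappa)h-h\Pi.
\]
The operators $\tau$, respectively $\bar\sigma$ and $\sigma$, satisfy the same relations with $u$ in place of $z_1$ and without the terms containing $\Pi$. By Lemma \ref{xi}(b), the map $\pi$ intertwines the corresponding operators on constant vectors. Take $F=u^sv_i$ and argue by induction on $s\le d_i$. By Lemma \ref{xi}(c), the term containing $\Pi$ contributes only at the last step, where it gives the stated right-hand side. For $G\ne GL_n$ the first formula follows from the other two, since $X_1=t_1s_0$.
\end{proof}

\subsection{Proof of Theorem \ref{wronski}}\label{wrproof}
By Lemma \ref{xi}(a), for each $f\in K^N$ there is a unique bounded element $F[f]\in\ker\pi$ with top $f$. It is homogeneous, and $F[v_i]\equiv\varepsilon_i^{d_i}Q_i^\circ v_i$ modulo $h$. Division with remainder shows that the $F[v_i]$ generate $\ker\pi$ over $\E[u]$. So their determinant generates the Fitting ideal of the $\E[u]$-module $U$. Comparing leading coefficients, we get
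\begin{equation}\label{fit}
\det\bigl(F[v_i]\bigr)_{i\in I}=\pm Z(u).
\end{equation}

Consider the vectors $f^{(j)}$ with coordinates $f_i^{(j)}=q_i^{j-1}\big/\prod_{l\ne i}(q_i-q_l)$. We have $gf^{(j)}=f^{(j+1)}$, and $\sum_if_i^{(j)}=0$ for $1\le j\le N-1$. By Lemma \ref{defect},
\[
\tau F[f^{(j)}]=F[f^{(j+1)}],\qquad 0\le j\le N-2.
\]
Put $F=F[f^{(m)}]$. The vectors $f^{(0)},\dots,f^{(N-1)}$ form a basis of $K^N$, so \eqref{fit} gives
\begin{equation}\label{detF}
\det(\tau^{-m}F,\dots,\tau^{N-1-m}F)\in K^\times Z(u).
\end{equation}

Suppose $G\ne GL_n$. Then $\prod_iq_i=1$, which gives $Af^{(j)}=(-1)^{N-1}f^{(N-j)}$. If $N$ is odd, then $\bar Af^{(m)}=f^{(m)}$, and Lemma \ref{defect} yields $\bar\sigma F=F$. The component $i=0$ of this identity says that $F_0$ is even. If $N$ is even, then $Af^{(m)}=-f^{(m)}$ and $\sum_if_i^{(m)}=0$, and Lemma \ref{defect} yields $\sigma F=-F$.

For each $i\in I$, divide $F_i$ by the unit $f^{(m)}_{|i|}$. This rescaling commutes with $\tau$, $\sigma$ and $\bar\sigma$. We obtain polynomials $Q_i\in\E[u]$, monic for $i\ge0$. The symmetry of $F$ gives \eqref{Qminus}, and \eqref{detF} gives the relation in \eqref{Hla}. Thus we have homomorphisms
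\[
K[h][\Gamma]\to\Hc_\bla\to\E.
\]
The first is surjective, since the coefficients of $Z$ generate $S^W$ over $K[h]$. The composition is graded, and it is an isomorphism modulo $h$ because $Q_i\equiv Q_i^\circ$ for $i\ge0$. Hence both maps are isomorphisms. \qed

\section{Quantum multiplication}\label{qm}

\subsection{Equivariant cohomology}
Let $G$ be arbitrary again and $\F=G/P$. For $G=O_{2n}$ take $\F=\F_\bla$, and choose $\chi$ with $\chi(t_a)=1$. Let $\C^*$ act on the fibers of $T^*\F$ with weight $-h$. Borel's isomorphism identifies
\[
K\otimes H^*_{G\times\C^*}(T^*\F;\Q)=\Q\otimes H,\qquad H=S^{W_P},
\]
so that a character $\eta$ of $P$ corresponds to $c_1(G\times_P\C_\eta)$. For a classical group and the ring \eqref{Kcl} we have $H=K\otimes H^*_{G\times\C^*}(T^*\F;\Z)$. Indeed, the Levi subgroup is a product of general linear groups and at most one symplectic or orthogonal group.

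For $\al\in\Phi^+\setminus\Phi_P$, assign the monomial $q^{\al^\vee}$ to the $T$-invariant curve joining $P$ and $s_\al P$. This defines $q^\beta$ for all curve classes $\beta$. We use the modified quantum product of \cite[Section 1.2]{MO},
\[
f*f'=\sum_\beta(-1)^{\pair{c_1(\F),\beta}}q^\beta\,
\mathrm{ev}_{3*}\bigl(\mathrm{ev}_1^*f\cdot\mathrm{ev}_2^*f'\cap[\overline M_{0,3}(T^*\F,\beta)]^{\rm vir}\bigr).
\]
A priori it is a formal series with rational coefficients. The following is the $G\times\C^*$-equivariant form of the main theorem of \cite{Su}, with the above sign absorbed into the quantum parameters.

\begin{thm}[\cite{Su}]\label{su}
For a character $\eta$ of $P$, the operator $f\mapsto\eta*f$ differs from the right-hand side of \eqref{hamf} by a scalar operator.
\end{thm}

For $O_{2n}$ this is the statement for $SO_{2n}$, restricted to the $O_{2n}$-equivariant classes.

\begin{thm}\label{qe}
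The quantum product is defined over $K$ and preserves $H$. The map $f\mapsto\nu\circ(f*)\circ\nu^{-1}$ is an isomorphism of $S^W$-algebras from $(H,*)$ to $\E$, acting on $\V^-$.
\end{thm}
\begin{proof}
Transport the action of $\E$ to $H$ by $\nu$. Extend the scalars from $K$ to a field containing $K$ and the power series in question. Then $H$ is free over $S^W$. Choose $\eta$ with stabilizer $W_P$. The characteristic polynomial of $\hat\eta$ over $S^W$ is congruent to $\prod_{w\in W/W_P}(u-w\eta)$ modulo $h$, so it is separable. Hence the centralizer of $\hat\eta$ is commutative.

This centralizer contains $\E$. By Lemma \ref{ham} and Theorem \ref{su} it also contains all operators $f*$. So for $b\in\E$ we have $b(f)=b(f*1)=b(1)*f$. By Corollary \ref{nu}, the map $b\mapsto b(1)$ is a bijection $\E\to H$ already over $K$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be $GL_n$, $Sp_{2n}$, $SO_{2n+1}$ or $O_{2n}$, and let $K$ be the ring \eqref{Kcl}, with $1/2$ adjoined in the orthogonal cases. The following $S^W$-algebras are isomorphic:
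\begin{enumerate}
\item[(i)] the quantum cohomology algebra $\bigl(K\otimes H^*_{G\times\C^*}(T^*\F_\bla;\Z),\,*\bigr)$;
\item[(ii)] the Bethe algebra $\B_\bla$;
\item[(iii)] the algebra $\Hc_\bla$ with the presentation \eqref{Hla}.
\end{enumerate}
The map $\nu$ identifies the regular representation of the quantum cohomology algebra with the $\B_\bla$-module $\V^-$.
\end{thm}
\begin{proof}
Combine Theorems \ref{bethe}, \ref{wronski} and \ref{qe}.
\end{proof}

By base change, \eqref{Hla} presents the quantum cohomology over every field, of characteristic other than $2$ in the orthogonal cases. The $q_i$, $i\in I$, may take any distinct nonzero values, subject to $q_{-i}=q_i^{-1}$ and $q_0=1$. The equivariant parameters may be specialized arbitrarily.

\subsection{Torus-equivariant cohomology over $\Z$}
Let $G$ be connected and let $K$ be the ring \eqref{K}, so that no prime is inverted. Put $H_T=K\otimes H^*_{T\times\C^*}(T^*\F;\Z)$. Rationally this is $S\otimes_{S^W}H$, but at torsion primes it can be larger than the $S$-span of $H$. Extend $\nu$ to $\Q\otimes H_T$ by $S$-linearity. Let $\E_T$ be the algebra of those $(\Q\otimes S)$-linear combinations of elements of $\E$ whose matrix entries lie in $S$.

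\begin{thm}\label{torus}
Assume that all roots are primitive vectors of $\Lambda^*$. Then the quantum product preserves $H_T$, and $b\mapsto\nu^{-1}(b\omega)$ is an isomorphism of $S$-algebras $\E_T\to(H_T,*)$.
\end{thm}

The assumption holds for adjoint groups, so the theorem covers every flag variety. It also holds for the general linear and special orthogonal groups.

\begin{proof}
Fix a prime $p$ and let $\Rc$ be the localization of $S$ at the prime ideal $(p,h)$. All roots are units of $\Rc$. The Schubert classes restrict to the fixed points by a triangular matrix with products of roots on the diagonal. So $f\mapsto(f|_w)$ identifies $\Rc\otimes_SH_T$ with $\bigoplus_{W/W_P}\Rc$.

Let $r_w$ denote the action of $w$ on the first factor of $\V=S\otimes V$. By \eqref{simple}, an element $x$ of the affine Weyl group $\Z\Phi^\vee\rtimes W$ acts as $\sum_wM_wr_w$, where the matrices $M_w$ have entries in $S[\al^{-1},\al\in\Phi]\subset\Rc$. Modulo $h$ the only surviving term is $x|_V\,r_{\bar x}$, where $\bar x$ is the image of $x$ in $W$.

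It follows that $\nu(f)=\sum_{w\in W/W_P}f|_w\,\zeta_w$, where $\zeta_w\in\Rc\otimes V$ and $\zeta_w\equiv\pm w(D_P)\cdot wv$ modulo $h$. Hence $\nu$ identifies $\Rc\otimes_SH_T$ with $\Rc\otimes V$. Together with Theorem \ref{qe}, this proves the assertion after tensoring with $\Q$.

For $\mu\in\Z\Phi^\vee$, let $M^\mu$ be the coefficient $M_1$ of $X^\mu$. It commutes with $\E$, because the $r_w$ are linearly independent over $\operatorname{Frac}S$. Over the residue field of $\Rc$ the matrices $M^\mu$ are diagonal, with distinct joint eigenvalues $q^{w^{-1}\mu}$, and all coordinates of $\omega$ are nonzero. By Nakayama's lemma the vectors $M^\mu\omega$ span $\Rc\otimes V$.

Thus an element $b\in\Q\otimes\E_T$ has entries in $\Rc$ if and only if $b\omega\in\Rc\otimes V$. This holds if and only if $\nu^{-1}(b\omega)\in\Rc\otimes_SH_T$. An element of $\Q\otimes S$ that lies in $\Rc$ for every $p$ lies in $S$, and $H_T$ is a free $S$-module. The theorem follows.
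\end{proof}

\subsection{Slodowy varieties}
Let $G$ be connected, and take cohomology with rational coefficients. Consider an $\mathfrak{sl}_2$-triple in $\mathfrak g=\operatorname{Lie}G$ with nilpotent elements $e,e'$, cocharacter $\rho$ and centralizer $G'$. Let $\mathcal Y\subset T^*\F$ be the preimage of the Slodowy slice $e+\mathfrak g^{e'}$ under the moment map. The group $\mathbf G=G'\times\C^*$ acts on $\mathcal Y$ through $(x,t)\mapsto(x\rho(t),t^2)\in G\times\C^*$. In the quantum product of $\mathcal Y$, curves are weighted by their classes in $T^*\F$.

\begin{thm}\label{slodowy}
The restriction map $H^*_{G\times\C^*}(T^*\F)\to H^*_{\mathbf G}(\mathcal Y)$ respects the quantum products. Its image spans $H^*_{\mathbf G}(\mathcal Y)$ over the fraction field of $H^*_{\mathbf G}(pt)$. Hence, over that field, the algebra of quantum multiplication of $\mathcal Y$ is the image of $\E$.
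\end{thm}
\begin{proof}
The variety $\mathcal Y$ is the transversal zero locus of a section of the trivial bundle with fiber $\mathfrak g/\mathfrak g^{e'}$. This section is constant on connected complete curves. So $\overline M_{0,3}(\mathcal Y)$ is the preimage of $\mathcal Y$ under $\mathrm{ev}_3$, and its virtual class is the refined Gysin pullback of the virtual class for $T^*\F$, see \cite{KKP} and compare \cite{BMO}. Gysin pullback commutes with proper pushforward, which gives the first claim.

Let $\mathbf T$ be a maximal torus of $\mathbf G$, with centralizer $\mathbf C$ and normalizer $\mathbf N$. Then $H^*_{\mathbf G}(\mathcal Y)=H^*_{\mathbf T}(\mathcal Y)^{\mathbf N}$. By the localization theorem and Galois descent for $\mathbf N/\mathbf C$, it suffices to show that
\[
H^*\bigl((T^*\F)^{\mathbf T}\bigr)\to H^*(\mathcal Y^{\mathbf T})^{\mathbf C}
\]
is surjective.

Since $(\mathfrak g^{e'})^{\mathbf T}=0$, the variety $\mathcal Y^{\mathbf T}$ is the fiber over $e$ of the projective map $(T^*\F)^{\mathbf T}\to\mathfrak g^{\mathbf T}$, whose source is smooth. Let $G''$ be the centralizer in $G$ of the image of $\mathbf T$. The decomposition $\mathfrak g=[\mathfrak g,e]\oplus\mathfrak g^{e'}$ shows that the orbit $G''e$ is open in $\mathfrak g^{\mathbf T}$. The stabilizer of $e$ in $G''$ centralizes $\rho$, hence the whole triple, so it lies in $\mathbf C$. Thus $\mathbf C$-invariant classes are invariant under the monodromy over $G''e$. By the decomposition theorem \cite{BBD}, the monodromy invariants are the stalk of a direct summand of the derived direct image. This summand is a sum of shifted constant sheaves on the vector space $\mathfrak g^{\mathbf T}$. So the invariant classes extend to $(T^*\F)^{\mathbf T}$. The last claim follows from Theorem \ref{qe}.
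\end{proof}

\section{Special case $G=Sp_{2n}$, $N=2$, and Lagrangian Grassmannian}

Let $\F_\bla$ be the Lagrangian Grassmannian, so that $I=\{1,-1\}$ and $V=(K^2)^{\otimes n}$. By Theorem \ref{main}, the quantum cohomology of $T^*\F_\bla$ is the Bethe algebra of the open spin $1/2$ chain, acting on its whole space of states. Put $q=q_1$ and
\[
\gamma(u)=Q_1(u-h)=u^n+\gamma_1u^{n-1}+\dots+\gamma_n.
\]
Then $Q_{-1}(u)=-\gamma(-u)$ and $\Wr=\pm\det(Q,\bar\sigma Q)$. Expanding the determinant gives the following result.

\begin{cor}
Over $\Z[q^{\pm1},(1-q^2)^{-1}]$, the $Sp_{2n}\times\C^*$-equivariant quantum cohomology of the cotangent bundle of the Lagrangian Grassmannian is generated by the equivariant parameters and $\gamma_1,\dots,\gamma_n$, with the relations
\[
\gamma(u)\gamma(-u)-qh\,\frac{\gamma(u)\gamma(h+u)-\gamma(-u)\gamma(h-u)}{2u}-q^2\gamma(h+u)\gamma(h-u)
=(1-q^2)\prod_{a=1}^n(z_a^2-u^2).
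\]
\end{cor}

\begin{example}
For $n=1$ and $x=-\gamma_1$, the relation becomes $x^2-z_1^2=q\,((x-h)^2-z_1^2)$ after division by $1+q$. This is the usual relation for $T^*\mathbb P^1$.

For any $n$, let $h\to\infty$ with $r=qh^{n+1}$ fixed. The relation tends to
\[
\gamma(u)\gamma(-u)-r\,\frac{\gamma(u)-\gamma(-u)}{2u}=\prod_{a=1}^n(z_a^2-u^2).
\]
At $z=0$ these are the relations of Kresch and Tamvakis \cite{KT} for the quantum cohomology of the Lagrangian Grassmannian itself.
\end{example}

\end{document}
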